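\documentclass{article}
\def\la{\langle}
\def\ra{\rangle}
\def\real{{{\rm I}\!{\rm R}}}
\def\1{{\rm Id}}
\def\M{{\rm M}}

\begin{document}

\centerline{\bf Closed orbits and null divergence:}
\centerline{\bf Bertrand's theorem without isotropy}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sl Abstract.} A particle is attracted by a fixed center in a space of dimension $n\geq 2$, with an intensity that may
depend on the direction. We assume that the law of force is a homogeneous law multiplied by a smooth factor, and we find
all the laws for which a slow particle thrown near the center describes a closed orbit. There are two families. The first
consists of the Jacobi-Darboux attractors, which generalize Newton's law. The second generalizes Hooke's law. It is
parameterized by the odd solutions of the homogeneous Monge-Amp\`ere equation, and depends in the plane on two arbitrary
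functions of one variable. It follows that in dimension three a singular center has closed orbits if and only if its field
is divergence-free and centrally symmetric, and that in any other dimension no divergence-free attraction has this
property.

\bigskip
\centerline{\bf 1. Introduction}

We study the motion of a particle attracted by the origin of $\real^n$, $n\geq 2$:
$$\ddot q=f(q)=-\psi(q)q,\qquad q\in B\setminus\{0\},\qquad \psi>0.\eqno(1.1)$$
Here $B$ is an open ball centered at the origin. The bivector $q\wedge\dot q$ is constant, so each motion is planar. We do
not assume that $\psi$ depends only on the distance, and in general there is no energy integral.

In [Alb], Albouy proves that null divergence is a projective property of a field of forces only if $n=3$ (Proposition
5.2). He also explains by a hidden symmetry the closed orbits of some non-isotropic fields having the Newtonian homogeneity
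(6.6 and 6.7). These fields are divergence-free if $n=3$. He asks whether closed orbits and null divergence occur together
by accident, and whether null divergence has a dynamical meaning in other dimensions. We answer both questions for central
attractions, by turning his sufficient condition for closed orbits into a classification.

1.1. {\sl Definition.} Given $\delta>0$, a state $(q,\dot q)$ is {\sl slow} if
$$0<\|q\|<\delta,\qquad \|\dot q\|^2<\delta\,\psi(q)\|q\|^2.$$
System $(1.1)$ has the {\sl Bertrand property} if, for some $\delta$, every slow state with $q\wedge\dot q\neq 0$ belongs
to a periodic solution.

In the isotropic case $\psi\|q\|^2$ is the square of the circular speed. The choice of the norm does not affect the
property.

1.2. {\sl The centers we consider.} We assume that
$$\psi=\gamma\, b,\qquad \gamma(\lambda q)=\lambda^\alpha\gamma(q)\quad\hbox{for }\lambda>0,\qquad b(0)=1,\eqno(1.2)$$
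where $\alpha$ is any real number, $\gamma$ is smooth and positive on $\real^n\setminus\{0\}$, and $b$ is smooth and
positive on the closed ball $\bar B$. Smooth means $C^\infty$. Newton's law has $\alpha=-3$ and Hooke's law has
$\alpha=0$. The center is {\sl regular} if $\alpha=0$ and $\gamma$ is constant, and {\sl singular} otherwise.

1.3. {\sl The generating function of a regular center.} Let the center be regular, and choose the unit of time so that
$\psi(0)=1$. Set
$$z(q)=\Bigl(2\int_0^1\psi(sq)\,s\,ds\Bigr)^{1/2},\qquad Q=z(q)\,q.$$
The map $q\mapsto Q$ is a local diffeomorphism which preserves the rays. We write $z=1+\epsilon(Q)$ and define the
{\sl generating function}
$$\varphi(Q)=\int_0^1\epsilon(sQ)\,\frac{ds}{s},\qquad\hbox{so that}\qquad \epsilon=\la d\varphi,Q\ra.$$
Along a ray we have $\|Q\|\,d\|Q\|=\psi\,\|q\|\,d\|q\|$. This reads
$$q=\frac{Q}{1+\epsilon},\qquad \psi=\frac{(1+\epsilon)^3}{D},\qquad
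D=1+\epsilon-\la d\epsilon,Q\ra=1-\partial^2\varphi(Q,Q),\eqno(1.3)$$
where $\partial^2\varphi$ is the Hessian. Conversely, any smooth germ $\varphi$ with $\varphi(0)=0$ defines by $(1.3)$ a
germ $\psi$, of which it is the generating function. Hooke's law is $\varphi=0$. A change of flat screen, in the sense of
[Alb], adds a linear form to $\varphi$.

1.4. {\sl Theorem.} Assume $(1.2)$. System $(1.1)$ has the Bertrand property if and only if one of the following
conditions holds.

(J) We have $\alpha=-3$, $b=1$ near the center, and in every plane through the center, with unit vectors $e_\theta$,
$$\int_0^{2\pi}\gamma(e_\theta)\,e_\theta\,d\theta=0.\eqno(1.4)$$
If $n\geq 3$, condition $(1.4)$ means that $\gamma$ is even.

(D) The center is regular, and near the origin the generating function satisfies
$$\varphi(-Q)=-\varphi(Q),\qquad {\rm rank}\,\partial^2\varphi\leq 1.\eqno(1.5)$$

In both cases the orbits close after one turn.

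The fields (J) are the Jacobi-Darboux attractors of [AlS] and [Alb], and it was known that their orbits are closed.
Condition (D) says that the graph of $\varphi$ is developable and symmetric about the origin. The particular case where
$\varphi$ depends on one linear coordinate is due to Zampieri [Zam]. The other fields (D) seem to be new, apart from the
projective transforms of his. We give examples in 6.4. If $\psi$ is isotropic, only the laws of Newton and Hooke remain.

1.5. {\sl Corollary.} (i) Let $\psi$ be any smooth positive function on $\bar B\setminus\{0\}$ such that
${\rm div}f=0$. Then $(1.1)$ has the Bertrand property if and only if $n=3$ and $\psi$ is even.

(ii) Let $n=3$, assume $(1.2)$, and let the center be singular. Then $(1.1)$ has the Bertrand property if and only if,
near the center, ${\rm div}f=0$ and $\psi$ is even.

{\sl Proof.} As ${\rm div}f=-n\psi-\la d\psi,q\ra$, the divergence vanishes exactly when $\psi$ is homogeneous of degree
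$-n$. Both statements then follow from Theorem 1.4.

Thus the dimension singled out by projective invariance is also the only one where a divergence-free attraction can close
the slow orbits. In this dimension, at a singular center, closed orbits force the divergence to vanish.

1.6. {\sl What we do not prove.} One would like to remove $(1.2)$ altogether, and we have not done so. However, \S\S 2--3,
which determine the degree $\alpha$, need only the continuity of $b$ at the center, and \S 4 needs only a bound on $db$.
We also say nothing about open sets of closed orbits which contain no slow state.

\bigskip
\centerline{\bf 2. Reduction to a homogeneous equation}

Until the end of 4.1, and again in \S 5, we assume the Bertrand property. Unless otherwise stated we work in an oriented
plane through the center, where $C=q\wedge\dot q$ is a number, which we take positive. Set $q=e_\theta/u$,
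$g(\theta)=\gamma(e_\theta)$ and $k=-3-\alpha$. With $'=d/d\theta$, the orbits are given by the Clairaut-Binet equation
$$u''+u=C^{-2}g(\theta)\,b\,u^k.\eqno(2.1)$$

2.1. {\sl Lemma.} Let $\Sigma$ be the set of states with $\theta\equiv 0$ which lie on the orbit of a slow state with
$C>0$. Let ${\cal P}:\Sigma\to\Sigma$ be the first return map. Then $\Sigma$ is a connected manifold, and ${\cal P}^N=\1$
for some integer $N\geq 1$.

{\sl Proof.} The set $\Sigma$ is open in the hypersurface $\theta\equiv 0$. The slow states with $C>0$, each with a chosen
real determination of $\theta$, form a connected set. Following the orbit until $\theta=0$ maps this set continuously onto
$\Sigma$. Every point of $\Sigma$ is periodic. By a theorem of Montgomery [Mon], a homeomorphism of a connected manifold
all of whose points are periodic has finite order.

2.2. {\sl The model equation.} Suppose $k\geq 1$, and start with $u'=0$ and a small $C$. Then $u''>0$ as long as $u$ is at
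least its initial value, and the orbit cannot close. So $k<1$. We define $\ell>0$ by $\ell^{1-k}=C^2$ and set $U=\ell u$.
Equation $(2.1)$ becomes
$$U''+U=g(\theta)\,b(\ell e_\theta/U)\,U^k.\eqno(2.2)$$
As $\ell\to 0$ it tends to the {\sl model equation}
$$U''+U=g(\theta)\,U^k,\qquad U>0.\eqno(2.3)$$
Fix a small $\kappa\in(0,1)$ and call the region $0<U<\kappa$ the {\sl strip}. We require that $gU^k\geq 2U$ in the strip,
and also that $kgU^{k-1}\geq 2$ there if $k>0$. In the strip the solutions of $(2.3)$ are strictly convex, and $U''$ is
comparable to $U^k$. A {\sl low apocenter} is a point of the strip where $U'=0$. At such a point
$\|\dot q\|^2/(\psi\|q\|^2)=U^{1-k}/(gb)$. We take $\kappa$ so small that a low apocenter is a slow state as soon as
$\ell$ is small enough.

Consider a solution of $(2.3)$ which rises through the strip from the height $U_0$, with the slope $p\geq 0$ at the angle
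$\theta_0$. The angle, as a function of the height $x$, satisfies
$$\theta(x)=\theta_0+\int_{U_0}^x\Bigl(p^2+2\int_{U_0}^y\bigl(g(\theta(w))w^k-w\bigr)dw\Bigr)^{-1/2}dy.\eqno(2.4)$$

2.3. {\sl Lemma.} Let $|k|<1$ and let $\kappa$ be small. For each $(\theta_0,U_0,p)$ with $0\leq U_0<\kappa$, $p\geq 0$
and $pU_0=0$, there is a unique such rising branch. It depends continuously on $(\theta_0,U_0,p)$. The same holds for the
descending branches.

{\sl Proof.} Let $\beta=k+1\in(0,2)$. The inner integral in $(2.4)$ is comparable to $y^\beta-U_0^\beta$. If the function
$\theta$ is changed by at most $\eta$, the right hand side changes by
$$O(\eta)\int_{U_0}^\kappa(y^\beta-U_0^\beta)^{-1/2}dy=O(\eta\,\kappa^{1-\beta/2}),$$
uniformly in the parameters. So $(2.4)$ is a fixed point equation for a contraction. We extend $\theta$ by the constant
$\theta_0$ on $[0,U_0]$. The contraction then depends continuously on the parameters, and so does its fixed point.

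2.4. {\sl Lemma.} A solution of $(2.3)$ with a low apocenter is defined for all $\theta$ and is $2\pi N$-periodic.

{\sl Proof.} For small $\ell$, the solution of $(2.2)$ with the same apocenter is $2\pi N$-periodic. It converges to the
given solution on the compact subsets of its interval of definition. So it is enough to prove that this interval is
$\real$.

The function ${\cal H}=(U'^2+U^2)/2-g\int_1^Uw^kdw$ satisfies ${\cal H}'=O(1+|{\cal H}|)$. Hence $U$ and $U'$ are bounded
on bounded intervals. If $k\leq-1$, then $U$ is also bounded away from zero, and we are done. If $|k|<1$, the solution can
only end by reaching $U=0$. By symmetry we may suppose that this happens as $\theta$ increases, with a final slope
$-p\leq 0$.

We speak of an {\sl escape} if $p>0$. For both $(2.2)$ and $(2.3)$, the square $U'^2$ decreases by at most
$O(\eta^{k+1})$ during a descent from the height $\eta$. So the solutions of $(2.3)$ close to an escaping one also escape,
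and for small $\ell$ the neighboring solutions of $(2.2)$ leave $B$. Therefore no solution with a low apocenter escapes.

If $p=0$, our solution is a limit of escaping solutions, by Lemma 2.3. These also have a low apocenter, since a low
apocenter is a nondegenerate minimum. We have just excluded this.

\bigskip
\centerline{\bf 3. The degree of the center}

In this section a solution is a solution of $(2.3)$. If $|k|<1$, we denote by $\bar U_{\theta_0}$ the solution which starts
at $\theta_0$ with $U_0=p=0$, and we call it a {\sl parabolic arc}. Near its starting point it is comparable to
$(\theta-\theta_0)^{2/(1-k)}$.

3.1. {\sl Lemma.} For small $U_0>0$, a low apocenter $(\theta_0,U_0)$ is followed by a first apocenter
$(\theta^*,U^*)={\cal R}(\theta_0,U_0)$ of height less than $\kappa/2$. The map ${\cal R}$ extends continuously to $U_0=0$
by ${\cal R}(\theta_0,0)=(\sigma(\theta_0),0)$, where $\sigma$ is an increasing homeomorphism of $\real$. If $k\leq-1$,
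then $\sigma(\theta_0)=\theta_0+\pi$. If $|k|<1$, the arc $\bar U_{\theta_0}$ ends at $\sigma(\theta_0)$ with $U=U'=0$,
and $\sigma(\theta_0)>\theta_0+\pi$.

{\sl Proof.} Let $k\leq-1$. As $\int_0^\kappa w^kdw=\infty$, formula $(2.4)$ shows that $U_0\to 0$ if and only if the
slope $\Lambda$ at the exit of the strip tends to infinity. It also shows that the angle spent in the strip then tends to
zero. Above the strip $U''+U$ is bounded. So $U/\Lambda$ is $C^1$-close to $\sin(\theta-\theta_0)$ until the solution
returns to the strip, which happens at $\theta_0+\pi+o(1)$ with a slope equivalent to $-\Lambda$. The claim follows.

Let $|k|<1$. The arc $\bar U_{\theta_0}$ is the limit, as $U_0\to 0$, of solutions which are $2\pi N$-periodic. So it ends
at an angle $\sigma(\theta_0)\leq\theta_0+2\pi N$. It does not escape, because the neighboring solutions do not. By Lemma
2.4 it has no low apocenter. Hence it crosses the level $\kappa/2$ exactly twice, transversally.

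A neighboring arc, or a solution issued from a neighboring low apocenter, descends through this level near the second
crossing. It then follows a descending branch with $p=0$. By Lemma 2.3 and uniqueness, the end of this branch is close to
$(\sigma(\theta_0),0)$. This proves the continuity. Reversing $\theta$ gives the inverse of $\sigma$. As $\sigma$ commutes
with the translation by $2\pi$, it is increasing. Finally, integration by parts gives
$$\int_{\theta_0}^{\sigma(\theta_0)}g\,\bar U_{\theta_0}^k\sin(\theta-\theta_0)\,d\theta=0,$$
so the sine changes sign on the arc.

3.2. {\sl Lemma.} There is a sequence of low apocenters with $U_0\to 0$ and $\theta^*=\sigma(\theta_0)$.

{\sl Proof.} Otherwise $\theta^*-\sigma(\theta_0)$ has a constant sign for small $U_0>0$, say positive. Fix $\theta_0$. By
Lemma 2.4, ${\cal R}^j(\theta_0,U_0)=(\theta_0+2\pi N,U_0)$ for some $j$, and $j$ is bounded by Lemma 3.1. Letting
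$U_0\to 0$ with $j$ constant, we get $\sigma^j(\theta_0)=\theta_0+2\pi N$. But $\sigma$ is increasing, so the sign
assumption gives $\theta_0+2\pi N>\sigma^j(\theta_0)$.

3.3. {\sl Proposition.} We have $k=0$ or $k=-3$.

{\sl Proof.} Let $U$ run through the solutions given by Lemma 3.2, and set $\omega=\theta-\theta_0$.

{\sl Case $k\leq-1$.} Here $\theta^*=\theta_0+\pi$. Multiplying $(2.3)$ by $\sin\omega$ and integrating, we get
$$U_0+U^*=\int_0^\pi gU^k\sin\omega\,d\omega.\eqno(3.1)$$
Put $\omega=\omega_1s$, with $\omega_1^2=U_0^{1-k}/g(\theta_0)$. Then $U/U_0$ tends to the solution $Y(s)$ of
$Y_{ss}=Y^k$, $Y(0)=1$, $Y_s(0)=0$. By Fatou's lemma,
$$\liminf\frac{1}{U_0}\int_0^{\pi/2}gU^k\sin\omega\,d\omega\geq I_k,\qquad\hbox{where}\qquad
I_k=\int_0^\infty sY^kds.$$
If $k<-2$ the left hand side is a limit and is equal to $I_k$. Indeed $U\geq U_0$, and for $\omega_1\leq\omega\leq\pi/2$
the variation of constants gives
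$$U\geq\int_0^{\omega_1}\sin(\omega-w)\,gU^kdw\geq c_1U_0(s-1),\qquad c_1>0,$$
so that the convergence is dominated.

We have $I_{-1}=\infty$, since $Y\leq 1+s^2/2$. If $k<-1$, then $Y_s^2$ is proportional to $1-Y^{k+1}$, and
$$I_k=\int_0^\infty\bigl(Y_s(\infty)-Y_s\bigr)ds=\int_1^\infty\bigl((1-Y^{k+1})^{-1/2}-1\bigr)dY.$$
Thus $I_{-3}=1$, while $I_k<1$ for $k<-3$ and $I_k>1$ for $k>-3$. The same estimates hold on $[\pi/2,\pi]$, with $U^*$
in place of $U_0$. So $(3.1)$ forces $k=-3$.

{\sl Case $-1<k<0$.} We first show that $U$ meets a parabolic arc at most twice. On the band
$\theta_1\leq\theta\leq\sigma(\theta_1)$ of the $(\theta_1,\theta)$-plane, consider the vector $(W,W')$, where
$W=U(\theta)-\bar U_{\theta_1}(\theta)$. It is continuous and never zero, and $W>0$ on both edges of the band. So it makes
the same number $j$ of turns along all the paths joining one edge to the other. When $\theta$ is fixed, the point
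$(\bar U_{\theta_1},\bar U'_{\theta_1})$ describes a Jordan curve, since distinct arcs do not meet in the phase space.
Hence $|j|\leq 1$. When $\theta_1$ is fixed, the vector always crosses the axis $W=0$ in the same sense of rotation. So $W$
has $2|j|\leq 2$ zeros.

Now take $\theta_1=\theta_0$. We have $W=U_0$ and $W'=0$ at $\theta_0$. The equation
$W''+W=g(U^k-\bar U_{\theta_0}^k)$ shows that $W$ is concave as long as it is positive. On the interval where
$\bar U_{\theta_0}\leq U_0/2$, whose length is comparable to $U_0^{(1-k)/2}$, it gives $W''\leq-c_1U_0^k$. So $W'$ reaches
$-c_2U_0^{(1+k)/2}$, and $W$ vanishes at a distance $O(U_0^{(1-k)/2})$ from $\theta_0$.

As $\theta^*=\sigma(\theta_0)$, the same happens at the other end of the arc. By Lemma 3.1 these two zeros are more than
$\pi$ apart for small $U_0$. But $W''+W$ is a negative multiple of $W$. By Sturm's comparison theorem there is a third zero
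between them, a contradiction.

{\sl Case $0<k<1$.} The difference $W$ of two solutions satisfies a linear equation $W''=PW$, and $P>0$ when both are in
the strip. For $W=U-\bar U_{\theta_0}$ we have $W>0$ and $W'=0$ at both ends of the arc. So $W$ is positive and increasing
near the left end, and positive near the right end, on intervals whose length does not depend on $U_0$. We normalize
$(W,W')$ at an interior point and extract a subsequence, along which $\theta_0$ tends to some $\theta_1$ modulo $2\pi$. We
obtain a non-zero solution $w_1$ of
$$w''=(kg\bar U_{\theta_1}^{k-1}-1)\,w,\qquad \theta_1<\theta<\sigma(\theta_1).\eqno(3.2)$$
It is non-negative near both ends and non-decreasing near the left end.

We treat in the same way $W=\bar U_{\theta_1-h}-\bar U_{\theta_1}$, with $h\to 0^+$. At $\theta_1$ we have $W>0$ and
$W'>0$. At $\sigma(\theta_1-h)$ we have $W<0$ and $W'>0$. We obtain a non-zero solution $w_2$ of $(3.2)$ which is
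non-negative and non-decreasing near the left end, and non-positive near the right end.

Near $\theta_1$ the functions $w_i$ are convex and non-decreasing, so their derivatives are bounded. The coefficient in
$(3.2)$ is comparable to $(\theta-\theta_1)^{-2}$, so the $w_i$ tend to zero. Their Wronskian therefore vanishes, and they
are proportional. The ratio is positive at one end and negative at the other, a contradiction.

3.4. {\sl Proposition.} If $k=-3$, then $g$ is constant.

{\sl Proof.} The function $y=U^2$ satisfies $y'''+4y'=2g'/y$. So for a periodic solution
$$\int_0^{2\pi N}\frac{g'\zeta}{y}\,d\theta=0,\qquad\hbox{for}\quad\zeta=1\quad\hbox{and}\quad
\zeta=\sin 2(\theta-\theta_0).\eqno(3.3)$$
Fix $\theta_0$ and let $U_0\to 0$. Let $(\theta_j,U_j)={\cal R}^j(\theta_0,U_0)$ and
$\Lambda_j=\sqrt{g(\theta_j)}/U_j$. Then $\theta_j\to\theta_0+j\pi$, $\Lambda_j\to\infty$ and
$\theta_{2N}=\theta_0+2\pi N$. For $\omega=\theta-\theta_j$ in $[-3\pi/4,3\pi/4]$ we have
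$$y=y_j+\int_0^\omega\sin^2(\omega-w)\,\frac{g'}{y}\,dw,\qquad y_j=U_j^2\cos^2\omega+\Lambda_j^2\sin^2\omega.\eqno(3.4)$$
On this interval
$$\int\frac{d\omega}{y_j}\to\frac{\pi}{\sqrt{g(\theta_0+j\pi)}},\qquad
\int\frac{|\omega|\,d\omega}{y_j}=O(\Lambda_j^{-2}\log\Lambda_j).$$
As long as $y\geq y_j/2$, the integral in $(3.4)$ is $O(\omega^2)$. Hence $y=y_j\bigl(1+O(\Lambda_j^{-2})\bigr)$ on the
whole interval. Differentiating $(3.4)$, we then get, for $\pi/4\leq\omega\leq3\pi/4$,
$$y'=(\Lambda_j^2+a_j)\sin 2\omega+O(\Lambda_j^{-2}\log\Lambda_j),$$
where $a_j$ is a bounded constant. There is a similar formula for negative $\omega$. We locate the maximum of $y$ between
$\theta_j$ and $\theta_{j+1}$ from both sides. With $\Lambda=\Lambda_0$, this gives
$$\Lambda_{j+1}^2=\Lambda_j^2+O(1),\qquad \theta_{j+1}=\theta_j+\pi+O(\Lambda^{-4}\log\Lambda).$$

For $\zeta=1$, the limit of $(3.3)$ says that $g'/\sqrt g$ takes opposite values at $\theta_0$ and $\theta_0+\pi$. So
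$\sqrt{g(\theta)}+\sqrt{g(\theta+\pi)}$ is constant.

For the other $\zeta$, we multiply $(3.3)$ by $\Lambda^2$. Near $\theta_j$ we may replace $\zeta$ by $\sin 2\omega$ and
$y$ by $y_j$, with an error $O(\Lambda^{-2}\log\Lambda)$. As $y_j$ is even, we may also subtract $g'(\theta_j)$ from $g'$.
Dominated convergence gives
$$\int_{-\pi/2}^{\pi/2}\bigl(h'(\theta_0+\omega)-h'(\theta_0)\bigr)\cot\omega\,d\omega=0,\qquad
h(\theta)=g(\theta)+g(\theta+\pi).$$
This holds for all $\theta_0$. So the Hilbert transform of the $\pi$-periodic function $h'$ vanishes, and $h$ is constant.
The unordered pair $\{g(\theta),g(\theta+\pi)\}$ is thus independent of $\theta$. By continuity $g$ is constant.

These results hold in every plane through the center. So either $\alpha=-3$, or the center is regular.

\bigskip
\centerline{\bf 4. Newtonian centers}

4.1. {\sl Proposition.} If $\alpha=-3$, the Bertrand property implies (J).

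{\sl Proof.} The model equation is $U''+U=g$. It has a periodic solution by Lemma 2.4. This gives $(1.4)$, and all its
solutions are then $2\pi$-periodic.

We show that ${\cal P}=\1$. Consider a small ball of initial conditions $(U,U')$ around a low apocenter at $\theta=0$. On
this ball the return map ${\cal P}_\ell$ of $(2.2)$ tends to the identity in the $C^1$ topology as $\ell\to 0$. For $x$ in
a smaller ball, set $v_j={\cal P}_\ell^{j+1}x-{\cal P}_\ell^jx$. Then $\|v_{j+1}-v_j\|=o(\|v_j\|)$ and
$v_0+\cdots+v_{N-1}=0$. So $v_0=0$ for all small $\ell$, and ${\cal P}$ fixes an open subset of $\Sigma$. Being of finite
order, ${\cal P}$ is an isometry of some Riemannian metric. As $\Sigma$ is connected, ${\cal P}=\1$.

Write $F(\theta,u)=g(\theta)b(e_\theta/u)$. Then $F-g=O(u^{-1})$ and $\partial F/\partial u=O(u^{-2})$. With
$\omega=\theta-\theta_0$, the solutions of $(2.1)$ satisfy
$$u=u_0\cos\omega+u_0'\sin\omega+C^{-2}\int_0^\omega\sin(\omega-w)\,F\,dw.\eqno(4.1)$$
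Fix $\theta_0$ and $u_0>1/\delta$, take $u_0'=0$, and let $C\to 0$. The solution is $2\pi$-periodic. Together with $(1.4)$
this gives
$$\int_{-\pi}^\pi(F-g)\cos\omega\,d\omega=0.$$
Put $\omega=Cs$. By $(4.1)$, we have $u\geq u_0+(C^{-2}\min F-u_0)(1-\cos\omega)\geq u_0+c_1s^2$ for $|\omega|\leq\pi$.
Moreover $u$ tends to the solution of $u_{ss}=F(\theta_0,u)$ with $u(0)=u_0$, $u_s(0)=0$. By dominated convergence,
$\int_{-\infty}^\infty(F-g)\,ds=0$ along this solution.

Let $G$ be a primitive of $u\mapsto F(\theta_0,u)$, and let $G_0=G(u_0)$. Consider $\chi=1-g/F$ as a function of $G$. As
$u_s^2=2(G-G_0)$, we have proved that
$$\int_0^\infty\chi(G_0+x)\,\frac{dx}{\sqrt x}=0\qquad\hbox{for all }u_0>1/\delta.$$
Here $\chi=O(G^{-1})$ and $d\chi/dG=O(G^{-2})$. We differentiate with respect to $G_0$ and apply the same integral
operator again:
$$0=\int_0^\infty\!\!\int_0^\infty\frac{d\chi}{dG}(G_0+x+y)\,\frac{dx\,dy}{\sqrt{xy}}=-\pi\chi(G_0).$$
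So $b=1$ for $\|q\|<\delta$.

Finally let $n\geq 3$. An even $\gamma$ satisfies $(1.4)$. Conversely, assume $(1.4)$, and let $\gamma_-$ be the odd part
of $\gamma$. For any linear form $l$, the even function $l\gamma_-$ has zero integral on all the great circles of any
2-sphere centered at the origin. By Funk's theorem [Fun] such a function vanishes. So $\gamma_-=0$.

4.2. {\sl Proposition} (see [AlS]). Condition (J) implies the Bertrand property.

{\sl Proof.} By $(1.4)$, the solutions of $u''+u=C^{-2}g$ are $2\pi$-periodic. We check that the slow ones stay in the
region where $b=1$. Let $a=C^{-2}\min\gamma$, the minimum being taken on the unit sphere. If $\delta$ is small, a slow state
satisfies $u_0^2+u_0'^2<au_0$. For $|\omega|\leq\pi$, formula $(4.1)$ gives
$$u\geq a-\sqrt{(a-u_0)^2+u_0'^2}\geq a-\sqrt{a^2-au_0}\geq u_0/2.$$
So $\|q\|<2\delta$ along the orbit.

\bigskip
\centerline{\bf 5. Regular centers and the Monge-Amp\`ere equation}

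We use the notation of 1.3. The construction of $\varphi$ commutes with the restriction to a plane. In the plane, $J$ is
the rotation by $\pi/2$, so that $v\wedge w=Jv\cdot w$. We write
$$Z=\nabla\varphi,\qquad H=\partial^2\varphi,\qquad\Delta=\det H,\qquad\hbox{so that}\qquad\nabla\epsilon=Z+HQ.$$

5.1. {\sl Lemma.} Set $\Pi=\dot q$ and $d\tau=z^2dt/D$. From now on let $'=d/d\tau$. The motions with constant of areas
$C$ are the solutions of
$$Q'=\Pi-CJ\nabla\epsilon(Q),\qquad\Pi'=-Q,\eqno(5.1)$$
which satisfy $Q\wedge\Pi-C\epsilon(Q)=C$.

{\sl Proof.} By $(1.3)$, $\Pi'=-\psi qD/z^2=-Q$ and $\Pi=(zQ'-z'Q)/D$. Hence $C=Q\wedge Q'/D$ and $Q\wedge\Pi=zC$. As
$z=D+\la d\epsilon,Q\ra$,
$$zQ'-z'Q=DQ'+\la d\epsilon,Q\ra Q'-\la d\epsilon,Q'\ra Q=DQ'+(Q\wedge Q')J\nabla\epsilon.$$
This gives $(5.1)$. The converse follows by uniqueness.

The system $(1.1)$ is not conservative, but $(5.1)$ is Hamiltonian. It reads $Q'=J\nabla_QK$, $\Pi'=J\nabla_\Pi K$, with
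$$K=K_0-C\epsilon(Q),\qquad K_0=Q\wedge\Pi,$$
where $C$ is treated as a parameter. The flow of $K_0$ is that of the harmonic oscillator. It is a free circle action
outside the origin. We denote by $\M$ the mean along its orbits, and we call {\sl invariant} a function which is constant
on them. The orbits with $K_0=0$ are the segments $Q=Re\cos\tau$, with $R>0$ and $\|e\|=1$.

5.2. {\sl Averaging.} We use the standard normal form for perturbations of a periodic Hamiltonian flow (see [Cus]). On any
compact invariant set which avoids the origin there are symplectic maps $\Phi_C$, smooth in $C$, with $\Phi_0=\1$ and
$$K\circ\Phi_C=K_0+CK_1+C^2K_2+C^3K_3+O(C^4).$$
The $K_j$ are invariant, the remainder is estimated with its derivatives, and $K_1=-\M[\epsilon]$. We construct $\Phi_C$ by
Lie series with generators of zero mean.

We also need Abel's inversion theorem, in the following form. If $h$ is continuous and $\M[h(R\cos\tau)]=0$ for all
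$R<R_0$, then $h$ is odd on $(-R_0,R_0)$.

5.3. {\sl Proposition.} The Bertrand property implies that $\varphi$ is odd near the origin.

{\sl Proof.} Take a small segment, and for each small $C>0$ an orbit of the level $K=C$ which tends to it as $C\to 0$. This
orbit contains a slow state, near an end of the segment. So it closes after $N$ turns. The polar angle of $Q$ is monotone,
and $Q$ goes from one end of the segment to the other in a time close to $\pi$. So the period in $\tau$ is bounded, and it
is also bounded away from zero.

Let $\chi$ be an invariant function. In the normalized variables, $\chi'=C\{\chi,K_1\}+O(C^2)$. The bracket is invariant,
and the integral of $\chi'$ over a period is zero. So $\{\chi,K_1\}=0$ on the segment, for every $\chi$. This means that
$K_1$ is locally constant on the reduced phase space, which is the connected surface formed by the segments. Letting
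$R\to 0$ we see that the constant is zero. Thus $\M[\epsilon(Re\cos\tau)]=0$. By Abel's theorem $\epsilon$ is odd, and so
is $\varphi$.

5.4. {\sl Lemma.} Let $\varphi$ be odd. Then $K_1=K_3=0$, and $K_2=K_0L$, where $L$ is a smooth invariant function whose
value on the segment $Q=Re\cos\tau$ is
$$L=\M\bigl[\Delta(Re\cos\tau)\cos^2\tau\bigr].$$

{\sl Proof.} The Hamiltonian is unchanged by $(C,Q,\Pi)\mapsto(-C,-Q,-\Pi)$, and so is its normal form. Hence $K_1$ and
$K_3$ are odd functions of $(Q,\Pi)$. They are also even, since the harmonic flow at time $\pi$ is $-\1$. So they vanish.

Let $X=(Q_1,\Pi_1)$ be the Hamiltonian vector field of the first generator. It satisfies $XK_0=\epsilon$. The second order
term of the Lie series gives
$$K_2=\M\Bigl[\frac12X^2K_0-X\epsilon\Bigr]=-\frac12\M[\nabla\epsilon\cdot Q_1].$$
The generator is odd, so $X$ is $\pi$-periodic along a harmonic orbit. It solves the first variation of $(5.1)$ with
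respect to $C$:
$$Q_1'=\Pi_1-J(Z+HQ),\qquad\Pi_1'=-Q_1.$$
This system has only one $\pi$-periodic solution. Along the orbit, $Z$ is $\pi$-periodic, $Z'=H\Pi$, and $H$ is
antiperiodic: $H(\tau+\pi)=-H(\tau)$. Let $\Gamma$ be the antiperiodic primitive of $H$. Then $(Z-\Gamma\Pi)'=\Gamma Q$, and
we check that the solution is
$$Q_1=-J\Gamma Q,\qquad\Pi_1=J(Z-\Gamma\Pi).$$
So $2K_2=\M[\Gamma Q\wedge(Z+HQ)]$. Integrating the term $\Gamma Q\wedge Z$ by parts, we get
$$2K_2=\M[\Gamma Q\wedge HQ+\Gamma\Pi\wedge H\Pi]-\M[Z\wedge Z'].\eqno(5.2)$$

We evaluate this on the thin ellipse $Q=(R\cos\tau,\eta\sin\tau)$, where $K_0=R\eta$. The first mean in $(5.2)$ is
$$R^2\M[\Gamma_{11}H_{12}-\Gamma_{12}H_{11}]+O(\eta^2)=2R^2\M[\Gamma_{11}H_{12}]+O(\eta^2).$$
It vanishes at $\eta=0$, where $H$ is even in $\tau$ and $\Gamma$ is odd. At $\eta=0$ we also have, for $j=1,2$,
$$\frac{\partial H_{1j}}{\partial\eta}=\sin\tau\,\partial_1H_{2j}=-\frac{H_{2j}'}{R},\qquad\hbox{hence}\qquad
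\frac{\partial\Gamma_{1j}}{\partial\eta}=-\frac{H_{2j}}{R}.$$
One more integration by parts gives
$$\frac{\partial}{\partial\eta}\M[\Gamma_{11}H_{12}]
=\M\Bigl[\frac{\partial\Gamma_{11}}{\partial\eta}H_{12}-H_{11}\frac{\partial\Gamma_{12}}{\partial\eta}\Bigr]
=\frac{\M[\Delta]}{R}.$$
So the first mean is $2R\eta\,\M[\Delta]+O(\eta^2)$. By Stokes' formula, $\oint Z\wedge dZ$ is twice the integral of
$\Delta$ over the interior of the ellipse. So the second mean is $2R\eta\,\M[\Delta\sin^2\tau]+O(\eta^2)$. Therefore
$K_2=R\eta\,\M[\Delta\cos^2\tau]+O(\eta^2)$. In particular $K_2$ vanishes on the regular level $K_0=0$, so it is divisible
by $K_0$.

5.5. {\sl Proposition.} At a regular center the Bertrand property implies (D).

{\sl Proof.} We return to the orbits used in 5.3. In the normalized variables they satisfy $K_0=C+O(C^3)$, and now
$$\chi'=C^2K_0\{\chi,L\}+O(C^4)=C^3\{\chi,L\}+O(C^4).$$
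As before, $L$ is constant on the surface of the segments. The constant is $\Delta(0)/2$, which is zero since $\varphi$ is
odd. By Abel's theorem the function $x\mapsto x^2\Delta(xe)$ is odd. It is also even. So $\Delta=0$, on a disc whose radius
does not depend on the plane.

Now let $H$ be the Hessian in $\real^n$. We have proved that $H(Q,Q)H(v,v)=H(Q,v)^2$ for all $v$. On the open set where
${\rm rank}\,H\geq 2$, this forces $H(Q,Q)=0$ and then $HQ=0$. Differentiating the last identity, we see that $H$ is
homogeneous of degree $-1$ on this set. Starting from a point $Q$ of the set, the relation $H(sQ)=H(Q)/s$ then extends by
continuity to all $s\in(0,1]$. As $H$ is bounded near the origin, the set is empty.

\bigskip
\centerline{\bf 6. The orbits of a developable center are closed}

We now assume (D) on a ball of radius $r_0$, and restrict to a plane. All the sizes below depend only on $r_0$ and on
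bounds for $\varphi$ and its derivatives, and not on the plane. Set $P=\Pi-CJZ$. As $(JH)^2=-\Delta\,\1=0$, Lemma 5.1
becomes
$$Q'=P-CJHQ,\qquad P'=-Q-CJHP,\qquad Q\wedge P=C.\eqno(6.1)$$
We will prove that all the small solutions with $C\neq 0$ close after one turn. The slow states are small if $\delta$ is
small, so this will complete the proof of Theorem 1.4.

6.1. {\sl The rulings.} We use the classical description of the solutions of $\det H=0$ on a disc (see [HaN], [Mas]).
Through each point where $H\neq 0$ there passes a unique chord of the disc along which $\nabla\varphi$ is constant, and $H$
vanishes nowhere on this chord. In particular these chords are disjoint.

Let $r_1=r_0/100$. If no chord meets the disc $\|Q\|<r_1$, then $H=0$ there and $(6.1)$ is the harmonic oscillator.
Otherwise we choose coordinates $Q=(x,y)$ such that one chord meeting this disc is vertical. Being disjoint from it, all the
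chords which pass near the origin are nearly vertical.

Set $\rho(\xi)=\varphi_{xx}(\xi,0)$, which is an odd function, and let $T$ be the set where $|\xi|<2r_1$ and
$\rho(\xi)\neq 0$. For $\xi\in T$, the chord through $(\xi,0)$ has the equation
$$x=\xi+m(\xi)y,\qquad m(\xi)=-\varphi_{xy}(\xi,0)/\rho(\xi).\eqno(6.2)$$
Every chord which meets the disc $\|Q\|<r_1$ is one of these. The function $m$ is smooth and even on $T$. It is
$(2/r_0)$-Lipschitz, since the chords do not meet for $|y|\leq r_0/2$. We extend it to an even function on $\real$ with the
same Lipschitz constant. Then $(6.2)$ defines a function $\xi(Q)$ for $\|Q\|<r_1$, and $H(Q)=0$ if $\xi(Q)\notin T$.

Let $\nu(\xi)=(1,-m(\xi))$. If $\xi(Q)\in T$, we have $\nabla\varphi(Q)=\nabla\varphi(\xi,0)$, whose derivative with
respect to $\xi$ is $\rho\nu$. We also have $\nabla\xi=\nu/(1+m_\xi y)$. Hence
$$H=\frac{\rho(\xi)}{1+m_\xi(\xi)y}\,\nu\otimes\nu,\eqno(6.3)$$
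where the right hand side is understood to be zero if $\rho(\xi)=0$.

6.2. {\sl Lemma.} Let $H$ be given by $(6.2)$ and $(6.3)$, where $\rho$ is odd, $m$ is even, and both are smooth. Then the
small solutions of $(6.1)$ with $C\neq 0$ close after one turn.

{\sl Proof.} For $|\tau|\leq 6\pi$, a small solution differs from a harmonic motion by a small fraction of its size. We
have $Q\wedge Q'=C\bigl(1-H(Q,Q)\bigr)\neq 0$. So $Q$ turns monotonically, and makes more than two turns in this time.

We have $\xi=\nu\cdot Q$. Introduce
$$v=\nu\cdot P,\qquad S=Q\otimes Q+P\otimes P,\qquad d\tau=(1+m_\xi y)\,ds,$$
and the matrix $E(\xi)=(J\nu)\otimes\nu$. Using $\nu\cdot J\nu=0$ and $m_\xi y=-\nu_\xi\cdot Q$, we deduce from $(6.1)$
that
$$\frac{d\xi}{ds}=v,\qquad\frac{dv}{ds}=-\xi+\nu_\xi\cdot S\nu,\qquad
\frac{dS}{ds}=-C\rho\,(ES+SE^T).\eqno(6.4)$$
This is an autonomous system for $(\xi,v,S)$. The functions $\nu$ and $E$ are even in $\xi$, while $\nu_\xi$ and $\rho$
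are odd. So $(6.4)$ is unchanged by
$$(s,\xi,v,S)\mapsto(-s,-\xi,v,S).$$
The set $\xi=0$ is a line through the origin. Let $s_1<s_2<s_3$ be three consecutive crossings of this line. By
uniqueness, the solution is invariant under the above symmetry centered at $s_2$. So $s_3=2s_2-s_1$, and $(\xi,v,S)$ takes
the same value at $s_1$ and $s_3$.

This value determines the state. Indeed, let $A$ be the matrix with columns $Q$ and $P$. The relations $AA^T=S$ and
$\det A=C\neq 0$ determine $A$ up to right multiplication by a rotation. The non-zero row $\nu^TA=(\xi,v)$ determines the
rotation. So the orbit closes after one turn.

6.3. {\sl Proposition.} Condition (D) implies the Bertrand property.

{\sl Proof.} The function $m$ of 6.1 may be only Lipschitz. We convolve it with even mollifiers, and get smooth even
functions $m_j$ with the same Lipschitz constant. Keeping $\rho$, we define $\xi_j$ and $H_j$ by $(6.2)$ and $(6.3)$. Then
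$\xi_j\to\xi$ uniformly, and $m_j\to m$ in the $C^1$ topology on the compact subsets of $T$. Where $\rho$ is small, $H_j$
and $H$ are both small. So $H_j\to H$ uniformly near the origin.

Take a small initial condition with $C\neq 0$. By Lemma 6.2, whose smallness condition is uniform in $j$, the solution of
$(6.1)$ for $H_j$ returns to this initial condition after one turn. These solutions converge to the solution for $H$, whose
polar angle has a non-zero derivative. So this solution also closes after one turn.

6.4. {\sl Examples.} Choose any smooth even $m$ and any smooth odd $\rho$, and define $\xi(x,y)$ near the origin by
$x=\xi+m(\xi)y$. The vector field $\int_0^\xi\rho\nu\,d\xi$ is the gradient of an odd function $\varphi$, whose Hessian is
$(6.3)$. Formula $(1.3)$ then gives a central force with the Bertrand property. For instance $m=\xi^2$ and $\rho=\xi$ give
$$\varphi=\frac{\xi^2x}{2}-\frac{\xi^4y}{4}-\frac{\xi^3}{3},\qquad x=\xi+\xi^2y.$$
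This field is real analytic, and its rulings are not parallel. A projective transformation which fixes the center acts
linearly on $Q$ and adds a linear form to $\varphi$, so it preserves the parallelism of the rulings. Hence this field is not
a projective transform of one where $\psi$ depends on a single linear coordinate. Adding coordinates on which $\varphi$ does
not depend, we get examples in every dimension. None of the fields (D) is divergence-free, since ${\rm div}f=-n\psi$ at the
center.

\bigskip
\centerline{\bf 7. Bibliographical Notice}

{\sl The isotropic case.} Bertrand [Ber] proved in 1873 that the laws of Newton and Hooke are the only isotropic ones with
closed orbits. His theorem needs no hypothesis such as $(1.2)$. The proof compares the apsidal angle of the nearly circular
orbits with a limiting value of this angle. Without isotropy there are no circular orbits and no quadrature. We kept the
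idea of passing to a limit, and replaced the rest by the comparisons of \S 3. The use of Abel's equation is classical in the
theory of isochronous potentials, whose relation with Bertrand's theorem is explained in [OrR]. Darboux's extension to
surfaces of revolution, revisited in [AlZ], keeps the rotational symmetry.

{\sl The family} (J). It goes back to Jacobi and Darboux. We follow the terminology of Albouy and Stuchi [AlS], where the
sufficiency of (J) may be found. Its projective symmetry is described in \S 6 of [Alb]. We have not found the converse in
the literature. Equation $(2.3)$ is also the planar $L_p$ Minkowski problem. The identities $(3.3)$ are the obstructions
known in its centro-affine case (see [ACW]).

{\sl The family} (D). The projective transforms of Hooke's law, for which $\varphi$ is linear, were found by Darboux and
Halphen in their study of the forces with conical orbits (see \S 8 of [Alb]). Zampieri and Barone-Netto [ZaB] considered the
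system $\ddot x=-x\psi(x)$, $\ddot y=-y\psi(x)$, with $\psi$ merely continuous, and showed that its equilibrium may be
unstable. Zampieri [Zam] found all the stable cases (see also \S 5 of [Za1]). If $\psi(0)=1$, $V=\int_0^xs\psi(s)ds$, and
$h$ is the involution which exchanges the two points of a level of $V$, his condition is
$$\frac{1}{V(x)}=\frac12\Bigl(\frac1x-\frac1{h(x)}\Bigr)^2.$$
This is the oddness of $\varphi$, and Proposition 5.3 says that his condition must hold on every line through the center.
For his systems the rank condition in $(1.5)$ is automatic. The necessity of this rank condition, and the fact that no
further condition is needed, appear to be new.

\bigskip
\centerline{\bf 8. References}

[ACW] J. Ai, K.-S. Chou, J. Wei, {\sl Self-similar solutions for the anisotropic affine curve shortening problem}, Calc.\
Var.\ Partial Differential Equations 13 (2001) pp.\ 311--337

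[Alb] A. Albouy, {\sl Projective dynamics and classical gravitation}, arXiv:math-ph/0501026; Regular and Chaotic Dynamics
13 (2008) pp.\ 525--542. We use the numbering of the 2005 version.

[AlS] A. Albouy, T. Stuchi, {\sl Generalizing the classical fixed-centres problem in a non-Hamiltonian way}, J.\ Phys.\ A:
Math.\ Gen.\ 37 (2004) pp.\ 9109--9123

[AlZ] A. Albouy, L. Zhao, {\sl Darboux inversions of the Kepler problem}, Regular and Chaotic Dynamics 27 (2022) pp.\
253--280

[Ber] J. Bertrand, {\sl Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe}, Comptes rendus de
l'Acad\'emie des Sciences 77 (1873) pp.\ 849--853

[Cus] R. Cushman, {\sl Normal form for Hamiltonian vectorfields with periodic flow}, in ``Differential Geometric Methods in
Mathematical Physics'', edited by S.\ Sternberg, Reidel (1984) pp.\ 125--144

[Fun] P. Funk, {\sl \"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien}, Math.\ Ann.\ 74 (1913) pp.\ 278--300

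[HaN] P. Hartman, L. Nirenberg, {\sl On spherical image maps whose Jacobians do not change sign}, American Journal of
Mathematics 81 (1959) pp.\ 901--920

[Mas] W.S. Massey, {\sl Surfaces of Gaussian curvature zero in Euclidean 3-space}, T\^ohoku Math.\ J.\ 14 (1962) pp.\
73--79

[Mon] D. Montgomery, {\sl Pointwise periodic homeomorphisms}, American Journal of Mathematics 59 (1937) pp.\ 118--120

[OrR] R. Ortega, D. Rojas, {\sl A proof of Bertrand's theorem using the theory of isochronous potentials},
arXiv:1801.03081

[ZaB] G. Zampieri, A. Barone-Netto, {\sl Attractive central forces may yield Liapunov instability}, in ``Dynamical Systems
and Partial Differential Equations'', Caracas (1986)

[Zam] G. Zampieri, {\sl Liapunov stability for some central forces}, J.\ Differential Equations 74 (1988) pp.\ 254--265

[Za1] G. Zampieri, {\sl Involutions of real intervals}, arXiv:1309.4912

\end{document}
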